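\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An Elementary Proof of the Optimal Injectivity Conditions for Bilinear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kech and Krahmer determined how many bilinear measurements are needed to identify, stably and up to scaling, every pair consisting of an $s_1$-sparse vector in $\C^{n_1}$ and an $s_2$-sparse vector in $\C^{n_2}$. The answer is $2(n_1+n_2)-4$ if $s_1=n_1$ and $s_2=n_2$, and $2(s_1+s_2)-2$ otherwise, and almost all rank one measurements attain it. We give a short, self-contained proof that uses no algebraic geometry. Gaussian elimination merges the two cases. The lower bound follows by maximizing a $2\times2$ minor and averaging over a circle, and the upper bound by solving each measurement equation for one parameter and counting monomials. Our argument also removes the stability hypothesis from the lower bound, so that the known conditions for sparse blind deconvolution are optimal unconditionally.
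\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Before one asks for an algorithm that solves an inverse problem, one may ask how many measurements are required for the solution to be unique. For structured signals, the expected answer is the number of parameters describing a difference of two signals. Turning this expectation into a theorem has usually been the task of algebraic geometry.

The approach goes back to work on phase retrieval \cite{BCE,CEHV}. For complex matrices of low rank, the sufficient condition of \cite{ENP} was shown to be necessary in \cite{Xu}, and the underlying bound on subspaces without matrices of small rank also appears in \cite{CMW}. In bilinear problems, the unknown is a pair of vectors, which can be determined only up to scaling. Here Li, Lee and Bresler \cite{LLB} came within a few measurements of the optimum for blind deconvolution, and Kech and Krahmer \cite{KK} found the exact threshold under subspace and sparsity constraints.

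The proof in \cite{KK} computes the dimension of the set of differences of two signals and shows that its Euclidean closure is an algebraic set. The lower bound then comes from the projective dimension theorem, and the upper bound from the dimension of an incidence variety. Later work has put these last two steps into a general framework \cite{WX,BGMV}, surveyed in \cite{XuSurvey}; see \cite{APSS} for an analytic counterpart. The shortest route to the upper bound that we know of is the argument of Gesmundo, Grosdos and Uschmajew \cite{GGU}, who cut the irreducible components of a variety by one hyperplane at a time. It rests on the dimension theory of varieties, and it leaves the lower bound to be proved by other means.

In this paper we prove both bounds from first principles. We never need the dimension of the difference set or a description of its closure. The tools are linear algebra, compactness, the mean of a polynomial over a circle, and the fact that a nonzero polynomial vanishes only on a null set. There are three steps. First, an echelon basis shows that the unconstrained problem is itself a sparse problem, and that the sparse problem contains a smaller unconstrained one. Second, a measurement map that annihilates no nonzero matrix of rank at most two is injective on a suitable tangent space, which we find by a maximization. Third, every unstable choice of measurements is a limit of values of one of finitely many rational maps with too few variables.

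These steps have precedents. The conclusion of the second is known \cite{CMW,Xu}. Our proof of it is an instance of the maximum principle, in the spirit of the second variation argument of Andreotti and Frankel \cite{AF}, although we have not seen it in this form. The parameter count in the third step is that of \cite{BCE,KK}, with explicit formulas in place of the dimension of fibers. The existence of an annihilating polynomial is classical \cite{Perron}, and the use of polynomial relations to control limits is familiar from the theory of hitting sets \cite{HS,GSS}.

\textit{Outline.} Section \ref{prelim} introduces the notation. Section \ref{main} states the two bounds and their consequences for deconvolution. Our Theorems \ref{lower}--\ref{sparse} contain the theorems with the same numbers in the arXiv version of \cite{KK}. Section \ref{proofs} gives the proofs, apart from a routine change of measure, which is carried out in Appendix \ref{haar}. We do not treat weak identifiability, the subject of an appendix of \cite{KK}.

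\section{Preliminaries}\label{prelim}

We write $M(p,q)$ for the space of complex $p\times q$ matrices, $\|\cdot\|_F$ for its Frobenius norm, and $X^t$ for the transpose of $X$. The matrices of rank at most two form a subset $M^2(p,q)$, which is closed because it is defined by the vanishing of all $3\times3$ minors. A vector is $s$-sparse if at most $s$ of its entries are nonzero, and $\C^n_s$ is the set of such vectors in $\C^n$.

Throughout, $n_1,n_2\ge2$, $1\le s_1\le n_1$ and $1\le s_2\le n_2$. We set
\begin{align*}
\Delta_{s_1,s_2}:=\{uv^t-u'v'^t:\ u,u'\in\C^{n_1}_{s_1},\ v,v'\in\C^{n_2}_{s_2}\}.
\end{align*}
This set is invariant under multiplication by scalars. Bilinear maps $B:\C^{n_1}\times\C^{n_2}\to\C^m$ correspond to linear maps $L:M(n_1,n_2)\to\C^m$ through $B(u,v)=L(uv^t)$.

\begin{definition}(Injectivity and stability.)
The map $L$ is $(s_1,s_2)$-injective if its kernel contains no nonzero element of $\Delta_{s_1,s_2}$. It is stably $(s_1,s_2)$-injective if, for some $C>0$, we have $\|L(X)\|_2\ge C\|X\|_F$ for every $X\in\Delta_{s_1,s_2}$.
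\end{definition}

\begin{definition}(Identifiability.)
A set of pairs of vectors is identifiable modulo scaling with respect to $B$ if any two of its pairs of nonzero vectors with $B(u,v)=B(u',v')$ satisfy $(u',v')=(\lambda u,\lambda^{-1}v)$ for some $\lambda\neq0$.
\end{definition}

The conclusion in the last definition says that $uv^t=u'v'^t$. Hence $\C^{n_1}_{s_1}\times\C^{n_2}_{s_2}$ is identifiable modulo scaling exactly when $L$ is $(s_1,s_2)$-injective. The zero matrix causes no exception: if $L(uv^t)=0$ with $u,v\neq0$, then $B$ confuses $(u,v)$ with $(2u,v)$.

\section{Main Results}\label{main}

\subsection{The Optimal Number of Measurements}

The threshold is
\begin{align*}
d:=\begin{cases}
2(n_1+n_2)-4&\text{if }(s_1,s_2)=(n_1,n_2),\\
2(s_1+s_2)-2&\text{otherwise.}
\end{cases}
\end{align*}

\begin{theorem}\label{lower}(Lower bound.)
Every $(s_1,s_2)$-injective linear map $L:M(n_1,n_2)\to\C^m$ has $m\ge d$.
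\end{theorem}

\begin{remark}
In \cite{KK} this bound is proved for stably injective maps, and that hypothesis is strictly stronger. For example, let $(n_1,n_2)=(5,2)$ and $(s_1,s_2)=(3,2)$, and put $x=e_2+e_3$, $x'=e_4+e_5$. The matrix $X$ with columns $e_1$ and $x+x'$ is the limit, as $\varepsilon\to0$, of
\begin{align*}
(e_1+\varepsilon x)(1,\varepsilon^{-1})-(e_1-\varepsilon x')(0,\varepsilon^{-1})\in\Delta_{3,2}.
\end{align*}
But $X\notin\Delta_{3,2}$, since $X$ has rank two and the only $3$-sparse vectors in its range are the multiples of $e_1$. So a linear map with kernel $\C X$ is $(3,2)$-injective, but not stably so.
\end{remark}

The bound is attained by almost all maps, and also by almost all maps made of rank one measurements. In the next two theorems, ``almost all'' is meant in the sense of Lebesgue measure.

\begin{theorem}\label{upper}(Upper bound.)
Let $m\ge d$. For almost all $Y=(Y_1,\dots,Y_m)\in M(n_2,n_1)^m$, the map $L_Y(X):=(\tr(Y_iX))_{i=1}^m$ is stably $(s_1,s_2)$-injective.
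\end{theorem}

\begin{theorem}\label{rankone}(Upper bound for rank one measurements.)
Let $m\ge d$. For almost all $(Y,Z)\in M(m,n_1)\times M(m,n_2)$, the map $L_{Y,Z}(X):=(Y_iXZ_i^t)_{i=1}^m$ is stably $(s_1,s_2)$-injective. Here $Y_i$ and $Z_i$ are the $i$-th rows of $Y$ and $Z$.
\end{theorem}

\begin{remark}
In both cases we show that the exceptional parameters lie in the zero set of a single nonzero polynomial. This also recovers the algebraic form in which \cite{KK} proves these theorems.
\end{remark}

\subsection{Consequences for Blind Deconvolution}

We now take the bilinear map to be circular convolution on $\C^m$, given by $(v\circledast w)_a=\sum_{b=1}^mv_bw_{a-b}$ with indices modulo $m$. Let $G(m,k)$ be the set of $k$-dimensional subspaces of $\C^m$. It carries a unique unitarily invariant Borel probability measure $\mu_k$, its Haar measure.

\begin{theorem}\label{subspace}(Subspace constraints.)
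Let $1\le k,l\le m$. If $m\ge2(k+l)-4$, then for $(\mu_k\times\mu_l)$-almost all $(V,W)\in G(m,k)\times G(m,l)$ the set $V\times W$ is identifiable modulo scaling with respect to $\circledast$. If $k,l\ge2$ and $m<2(k+l)-4$, this holds for no pair $(V,W)$.
\end{theorem}

\begin{theorem}\label{sparse}(Sparsity constraints.)
Let $1\le s_1<k\le m$ and $1\le s_2<l\le m$, and consider pairs $(E,D)\in M(m,k)\times M(m,l)$ of matrices of full column rank. If $m\ge2(s_1+s_2)-2$, then for Lebesgue almost all such pairs the set $E\C^k_{s_1}\times D\C^l_{s_2}$ is identifiable modulo scaling with respect to $\circledast$. If $m<2(s_1+s_2)-2$, this holds for no such pair.
\end{theorem}

\begin{remark}
The last assertion was obtained in \cite{KK} under a stability assumption, which Theorem \ref{lower} makes unnecessary.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Reduction to the Sparse Case}

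\begin{proposition}\label{echelon}
Let $p\ge2$. Every $X\in M^2(p,q)$ can be written as $uv^t-u'v'^t$ with $u,u'\in\C^p_{p-1}$ and $v,v'\in\C^q$.
\end{proposition}

\begin{proof}
Choose a two-dimensional subspace of $\C^p$ containing the columns of $X$, and let $u,u'$ be its reduced echelon basis. Each of these vectors vanishes at the pivot position of the other. Now expand the columns of $X$ in this basis.
\end{proof}

In particular, $\Delta_{n_1,n_2}=M^2(n_1,n_2)=\Delta_{n_1-1,n_2}$. The sparsity levels $(n_1,n_2)$ and $(n_1-1,n_2)$ also give the same value of $d$. In the proofs of Theorems \ref{lower}--\ref{rankone} we may therefore assume that
\begin{align*}
(s_1,s_2)\neq(n_1,n_2),\qquad d=2(s_1+s_2)-2.
\end{align*}

\subsection{Proof of Theorem \ref{lower}}

We deduce the theorem from the following proposition, which is proved directly afterwards.

\begin{proposition}\label{tangent}
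Let $p,q\ge2$, and let $L:M(p,q)\to\C^m$ be a linear map whose kernel contains no nonzero matrix of rank at most two. Then $m\ge2(p+q)-4$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{lower}]
After transposing if necessary, we have $s_1<n_1$. Suppose that $s_2\ge2$. By Proposition \ref{echelon}, $\Delta_{s_1,s_2}$ contains every matrix of rank at most two that is supported in the upper left $(s_1+1)\times s_2$ block. Applying Proposition \ref{tangent} to the restriction of $L$ to this block gives $m\ge2(s_1+1+s_2)-4=d$.

If $s_2=1$, then $\Delta_{s_1,s_2}$ contains every matrix $ue_1^t-u'e_2^t$ supported in the upper left $s_1\times2$ block. So $L$ is injective on a space of dimension $2s_1=d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tangent}]
The set $K:=\{X\in M^2(p,q):\|X\|_F=1\}$ is compact, and $L$ has no zero on it. Hence there is $c>0$ such that
\begin{align*}
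Q(X):=\|L(X)\|_2^2-c\|X\|_F^2
\end{align*}
is positive on $K$. Let $g(X):=X_{11}X_{22}-X_{12}X_{21}$, and let $|g|/Q$ attain its maximum $\lambda>0$ over $K$ at $X_0$. Since $|g|$ and $Q$ are both homogeneous of degree two,
\begin{align}\label{max}
|g(X)|\le\lambda Q(X)\quad\text{for all }X\in M^2(p,q),\quad\text{with equality at }X_0.
\end{align}

As $g(X_0)\neq0$, the first two columns of $X_0$ are linearly independent, so they span its range. Thus $X_0=U\,[\,I_2\ \ W\,]$, where $U\in M(p,2)$ has rank two and $W\in M(2,q-2)$. Given $A\in M(p,2)$ and $B\in M(2,q-2)$, consider the curve
\begin{align*}
X(z):=(U+zA)\,[\,I_2\ \ W+zB\,]=X_0+zX_1+z^2X_2,\qquad z\in\C.
\end{align*}
It lies in $M^2(p,q)$, and $X_1=[\,A\ \ AW+UB\,]$.

We average over the circle $|z|=r$, on which distinct powers of $z$ are orthogonal. The polynomial $g(X(z))$ has mean $g(X_0)$, and $Q(X(z))$ has mean $Q(X_0)+r^2Q(X_1)+r^4Q(X_2)$. So \eqref{max} yields
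\begin{align*}
\lambda Q(X_0)=|g(X_0)|\le\frac1{2\pi}\int_0^{2\pi}|g(X(re^{it}))|\,dt
\le\lambda\bigl(Q(X_0)+r^2Q(X_1)+r^4Q(X_2)\bigr).
\end{align*}
Cancel $\lambda Q(X_0)$, divide by $\lambda r^2$ and let $r\to0$. This gives $Q(X_1)\ge0$, that is, $\|L(X_1)\|_2^2\ge c\|X_1\|_F^2$.

Consequently, $L(X_1)=0$ forces $X_1=0$. Then $A=0$ and $UB=0$, and hence $B=0$. The linear map $(A,B)\mapsto L(X_1)$ is therefore injective, and $m\ge2p+2(q-2)$.
\end{proof}

\subsection{Proof of Theorems \ref{upper} and \ref{rankone}}

We need one classical fact. Its short proof is included at the end of this subsection.

\begin{proposition}\label{annihilator}
Let $f_0\neq0$ and $f_1,\dots,f_N$ be complex polynomials in $k<N$ variables. There is a nonzero polynomial on $\C^N$ that vanishes at $(f_1(w),\dots,f_N(w))/f_0(w)$ whenever $f_0(w)\neq0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{upper} and \ref{rankone}]
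We first parametrize $\Delta_{s_1,s_2}$ up to scalars. Let $uv^t-u'v'^t$ be a nonzero element of this set. By moving scalars into $u$ and $u'$, we can arrange that $v$ and $v'$ each have an entry equal to $1$; a vanishing term is written as $0\,e_1^t$. After dividing the matrix by a scalar, $(u,u')$ also has an entry equal to $1$. Fix the positions of these three ones, together with index sets of sizes $s_1,s_1,s_2,s_2$ containing the supports of $u,u',v,v'$. Then $2(s_1+s_2)-3=d-1$ entries remain free. Hence there are finitely many polynomial maps
\begin{align*}
\varphi:\C^{d-1}\to M(n_1,n_2)
\end{align*}
such that every nonzero element of $\Delta_{s_1,s_2}$ is a multiple of a value of one of them.

Let $\theta\in\C^N$ list the entries of $Y$ in Theorem \ref{upper}, or of $(Y,Z)$ in Theorem \ref{rankone}. Suppose that the corresponding map $L$ is not stably $(s_1,s_2)$-injective. Then there are $X^{(\nu)}\in\Delta_{s_1,s_2}$ of norm one with $L(X^{(\nu)})\to0$. Passing to a subsequence, we may assume that each $X^{(\nu)}$ is a multiple of $\varphi(w_\nu)$ for one fixed $\varphi$, and that $X^{(\nu)}\to X$. The limit satisfies $L(X)=0$ and has an entry $X_{ab}\neq0$.

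Next we eliminate one parameter from each of the $m$ measurements. In Theorem \ref{upper}, the equation $\tr(Y_iX)=0$ gives
\begin{align*}
(Y_i)_{ba}=-\frac1{X_{ab}}\sum_{(j,l)\neq(a,b)}(Y_i)_{lj}X_{jl}.
\end{align*}
In Theorem \ref{rankone}, write $y=Y_i^t$ and $z=Z_i^t$, so that $y^tXz=0$. Then
\begin{align*}
y_a&=-\frac1{(Xz)_a}\sum_{j\neq a}y_j(Xz)_j&&\text{if }(Xz)_a\neq0,\\
z_b&=-\frac1{X_{ab}}\sum_{l\neq b}X_{al}z_l&&\text{if }(Xz)_a=0.
\end{align*}
Different measurements have disjoint sets of parameters. So if $\eta\in\C^{N-m}$ lists the parameters that were not eliminated, these formulas express $\theta$ as $\rho(X,\eta)$ for a rational map $\rho$. There are only finitely many possibilities for $\rho$, since it is determined by $(a,b)$ and by the formula used for each $i$.

The denominators of $\rho$ are nonzero at $(X,\eta)$, and $\rho$ is unchanged when its first argument is multiplied by a nonzero scalar. Therefore
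\begin{align}\label{limit}
\theta=\lim_{\nu\to\infty}\rho(X^{(\nu)},\eta)=\lim_{\nu\to\infty}\rho(\varphi(w_\nu),\eta),
\end{align}
with nonzero denominators for all large $\nu$.

Now regard $\rho(\varphi(\cdot),\cdot)$ as a rational map in $(d-1)+(N-m)$ variables, with the product of the denominators as a common denominator. Because $m\ge d$, there are fewer than $N$ variables. Proposition \ref{annihilator} provides a nonzero polynomial $P_{\varphi,\rho}$, depending only on $\varphi$ and $\rho$, that vanishes on the values of this map. By \eqref{limit} and continuity, $P_{\varphi,\rho}(\theta)=0$.

Thus every unstable $\theta$ is a zero of the product of the finitely many polynomials $P_{\varphi,\rho}$ that arise in this way. The product is a nonzero polynomial, so its zero set has Lebesgue measure zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{annihilator}]
Let $\delta$ bound the degrees of $f_0,\dots,f_N$. The $\binom{T+N}{N}$ products $f_0^{\alpha_0}\cdots f_N^{\alpha_N}$ with $\alpha_0+\dots+\alpha_N=T$ are polynomials of degree at most $\delta T$, and such polynomials form a space of dimension $\binom{\delta T+k}{k}$. The first number grows like $T^N$ and the second is $O(T^k)$. So for large $T$ the products satisfy a nontrivial linear relation. Dividing this relation by $f_0^T$ gives the required polynomial.
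\end{proof}

\subsection{Proof of Theorems \ref{subspace} and \ref{sparse}}

We use the same passage to the Fourier domain as \cite{KK}. The invertible matrix $F=(e^{2\pi iab/m})_{a,b=1}^m$ satisfies $(F(v\circledast w))_a=(Fv)_a(Fw)_a$. For $E\in M(m,k)$ and $D\in M(m,l)$, it follows that
\begin{align*}
F(Ex\circledast Dy)=L_{FE,FD}(xy^t),\qquad x\in\C^k,\ y\in\C^l.
\end{align*}
If $k,l\ge2$ and both matrices have full column rank, then $E\C^k_{s_1}\times D\C^l_{s_2}$ is therefore identifiable modulo scaling if and only if $L_{FE,FD}$ is $(s_1,s_2)$-injective. The linear isomorphism $(E,D)\mapsto(FE,FD)$ preserves null sets. Hence Theorem \ref{sparse} follows from Theorems \ref{lower} and \ref{rankone} with $(n_1,n_2)=(k,l)$.

Taking $(s_1,s_2)=(k,l)$ instead proves Theorem \ref{subspace} for $k,l\ge2$, with ``almost all'' referring to the Lebesgue measure on the bases $(E,D)$. Appendix \ref{haar} converts this into the statement about Haar measure.

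Finally, let $k=1$; the case $l=1$ is symmetric. Almost every line $V$ is spanned by a vector $v$ for which $Fv$ has no zero entry. Convolution with such a $v$ is injective, so $V\times W$ is identifiable modulo scaling for every $W$. \qed

\appendix

\section{From Lebesgue Measure to Haar Measure}\label{haar}

Let $k,l\ge2$ and $m\ge2(k+l)-4$, and let $\mathcal N\subseteq G(m,k)\times G(m,l)$ be the set of pairs that are not identifiable modulo scaling. Consider the triples $(E,D,X)$ in which $E$ and $D$ have orthonormal columns, $X\in M^2(k,l)$ has norm one, and $L_{FE,FD}(X)=0$. They form a compact set, whose image under $(E,D,X)\mapsto(\operatorname{ran}E,\operatorname{ran}D)$ is $\mathcal N$. So $\mathcal N$ is compact, and in particular measurable.

Now let $E$ and $D$ have independent standard complex Gaussian entries. Almost surely both have full column rank. Their ranges are independent and have unitarily invariant distributions, so the pair of ranges has distribution $\mu_k\times\mu_l$. Gaussian measure is absolutely continuous with respect to Lebesgue measure. By the result for bases, this pair lies in $\mathcal N$ with probability zero, and hence $(\mu_k\times\mu_l)(\mathcal N)=0$.

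\end{document}
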